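\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\mathrm d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\title[Shape variation via a Brunn--Minkowski inequality]{Shape variation without symmetry via a Brunn--Minkowski inequality for the Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
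We prove a Brunn--Minkowski inequality, with the optimal exponent, for the Neumann problem with a fixed source on convex domains, together with its analogue for differential forms. We use it to study the motion of a hole of arbitrary size and shape in a convex domain with Neumann boundary. In every dimension, the determinant of the Zaremba problem is strictly log-convex in the position of the hole. The torsional rigidity is strictly convex in explicit ranges, and the first eigenvalue for a negative Robin parameter is quasi-concave.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two aims guide this article. One is to establish a Brunn--Minkowski inequality for the Neumann problem. The other is to find out how the spectrum and the torsional rigidity of a domain depend on the position of a hole, when no symmetry is available.

Let $\Om\subset\R^d$, $d\ge2$, be a bounded convex domain. The \emph{hole} $K$ is the closure of a bounded Lipschitz domain, and $\R^d\setminus K$ is assumed connected. The admissible positions form the open convex set
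\[
\A=\{x\in\R^d:K+x\subset\Om\},
\]
which we assume nonempty. For $x\in\A$ and $\al\in(-\infty,\infty]$ we consider
\begin{equation}\label{NR}\tag{N-R}
\left.\begin{aligned}
-\Delta u&=\tau u&&\text{in }D_x=\Om\setminus(K+x),\\
\pa_nu+\al u&=0&&\text{on }\pa(K+x),\\
\pa_nu&=0&&\text{on }\pa\Om,
\end{aligned}\right\}
\end{equation}
where $n$ is the outward unit normal to $D_x$. The value $\al=\infty$ stands for the Dirichlet condition on the hole, that is, for the Zaremba problem. We write $\tau_1^\al(x)\le\tau_2^\al(x)\le\dots$ for the eigenvalues, and omit $\al$ when $\al=\infty$.

When $\Om$ and $K$ are balls, Anoop, Ashok Kumar and Kesavan \cite{AKK} proved that $\tau_1$ strictly decreases, and the torsional rigidity strictly increases, as the hole moves away from the centre. For the pure Dirichlet problem, the first eigenvalue was treated in \cite{Hersch,HKK,Kesavan}, and the heat trace and the determinant in \cite{EH}. The monotonicity results in these works rest on reflections, and so they need symmetry of the hole and of a part of the domain.

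Less is known without symmetry. Kolokolnikov, Titcombe and Ward \cite{KTW} analysed small holes in planar domains, and found domains with several locally optimal positions. Baker, Loss and Stolz \cite{BLS} replaced the hole by a potential in a smooth strictly convex domain. They showed that the lowest Neumann eigenvalue attains its minimum at no interior position, unless it vanishes identically. Their argument controls the sum of the second derivatives over all directions. To obtain uniqueness of an optimal position, or monotonicity along lines, we need to control each direction separately.

A translation is a special case of a Minkowski combination. Brunn--Minkowski inequalities are classical for Dirichlet problems, for instance for the first eigenvalue \cite{BL} and the capacity \cite{Borell}; see \cite{Colesanti}. We know of no such inequality for a Neumann problem. Let $0\le k\le d-1$ and $\ka\ge0$. For smooth compactly supported $k$-forms $\eta$ on $\R^d$, put
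\[
Q_\Om(\eta)=\int_\Om|\dd\eta|^2+\ka|\eta|^2 .
\]
The main case is $k=0$, where $\eta$ is a function and $|\dd\eta|=|\nabla\eta|$. For a $k$-form $f\ne0$ with distribution coefficients and support in $\overline\Om$, define
\[
C(\Om,f)=\inf\{Q_\Om(\eta):\ip f\eta=1\},\qquad
E(\Om,f)=\frac1{C(\Om,f)}=\sup_\eta\big(2\ip f\eta-Q_\Om(\eta)\big).
\]
For $k=0$, $E$ is the energy of the solution of $-\Delta\phi+\ka\phi=f$ with the Neumann condition. If moreover $\ka=0$ and $f$ consists of a unit source and a unit sink, $C$ is the effective conductance of the insulated body $\Om$. Set
\[
N=d-k\quad\text{if }\ka>0,\qquad N=d-k-1\quad\text{if }\ka=0,
\]
and assume that $N\ge1$. Our main result is the following.

\begin{theorem}\label{thm:BM}
Let $\Om_0,\Om_1\subset\R^d$ be bounded convex domains, and let $f\neq0$ be supported in $\overline{\Om}_0\cap\overline{\Om}_1$. Then, for $0\le t\le1$,
\[
C\big((1-t)\Om_0+t\Om_1,f\big)^{1/N}\ge(1-t)\,C(\Om_0,f)^{1/N}+t\,C(\Om_1,f)^{1/N}.
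\]
For $k=0$, the exponent $1/N$ cannot be increased, whatever the value of $\ka\ge0$.
\end{theorem}

The source $f$ may change sign and may have any shape. For $k=0$, the limit $\ka\to0$ recovers the classical Brunn--Minkowski inequality for convex bodies.

\medskip
We now turn to the second aim. Fix a reference position $x_*\in\A$ and an integer $m>d/2$. The relative log-determinant of the Zaremba problem,
\[
\D_\ka(x)=\log\prod_j\frac{\tau_j(x)+\ka}{\tau_j(x_*)+\ka},\qquad \ka\ge0,
\]
is understood as the unique function of $\ka$ such that
\begin{equation}\label{defD}
\pa_\ka^m\D_\ka(x)=(-1)^{m-1}(m-1)!\sum_j\Big[(\tau_j(x)+\ka)^{-m}-(\tau_j(x_*)+\ka)^{-m}\Big],\qquad\lim_{\ka\to\infty}\D_\ka(x)=0.
\end{equation}
Its existence is part of Lemma~\ref{lem:det}. For smooth boundaries it is the difference of the zeta-regularized log-determinants, since the heat invariants do not depend on $x$.

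\begin{theorem}\label{thm:det}
For every $\ka\ge0$, the function $\D_\ka$ is strictly convex on $\A$. So is the Casimir energy $\frac1{2\pi}\int_0^\infty\D_{\omega^2}(x)\,d\omega$. In particular, each has at most one critical point, which is then its global minimum.
\end{theorem}

Thus a Dirichlet body of any size and shape has at most one equilibrium position under translation in a convex Neumann cavity, and this position is stable. Casimir repulsion between boundaries of opposite type goes back to Boyer \cite{Boyer}, while Rahi, Kardar and Emig \cite{RKE} ruled out stable equilibria for bodies of the same type.

For $0<\al\le\infty$, the torsional rigidity is
\[
T_\al(x)=\max_{v\in H^1(D_x)}\ \int_{D_x}\big(2v-|\nabla v|^2\big)-\al\int_{\pa(K+x)}v^2,
\]
where $v=0$ on the hole if $\al=\infty$. Let $\sigma_1(K)$ be the first positive Steklov eigenvalue of $K$. For a ball of radius $r$ it equals $1/r$.

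\begin{theorem}\label{thm:tor}
The function $T_\al$ is strictly convex
\begin{enumerate}[\rm(i)]
\item on all of $\A$, if $0<\al<\frac{2d}{d-1}\sigma_1(K)$;
\item on $\{x\in\Om:\dist(x,\pa\Om)>c_dr\}$, for every $0<\al\le\infty$, if $K\subset\overline{B_r(0)}$. Here
\[
c_d=\Big(\frac{d^2+1}{d+1}\Big)^{1/d}<1.36,\qquad c_d\to1\ \text{ as }d\to\infty.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:eig}
Let $\al<0$, let $x_0\ne x_1$ be in $\A$, and let $0<t<1$. Then
\[
\tau_1^\al\big((1-t)x_0+tx_1\big)\ge\min\{\tau_1^\al(x_0),\tau_1^\al(x_1)\}.
\]
The inequality is strict if $\pa\Om$ is smooth.
\end{theorem}

If $\Om=-\Om$ and $K=-K$, all these functions are even. The strict statements then give strict monotonicity along every ray from the origin, in the stated ranges. The first eigenvalue for a Dirichlet hole is \emph{not} covered by these theorems; see Section~\ref{sec:remarks}.

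Our method has several precursors. Kolesnikov and Milman \cite{KM} derived the infinitesimal Brunn--Minkowski inequality for the volume from Reilly's formula. We apply Reilly's formula for forms, due to Raulot and Savo \cite{RS}, to two auxiliary forms of degrees $k+1$ and $k+2$. The resulting inequality can be seen as a real counterpart of Berndtsson's theorem on Bergman kernels \cite{Berndtsson}. The reduction of a relative determinant to an operator on the obstacle is familiar from \cite{KK,HSW}.

\medskip
The plan of the article is the following. Section~\ref{sec:reilly} gives the version of Reilly's formula that we need, and Section~\ref{sec:BM} proves Theorem~\ref{thm:BM}. The three shape variation results are proved in Section~\ref{sec:shape}. Section~\ref{sec:remarks} discusses other boundary value problems and lists open problems. The shape calculus and the approximation arguments are collected in Appendix~\ref{app}.

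\section{Minkowski variations and Reilly's formula}\label{sec:reilly}

In this section, we bound the second variation of $\int_\Om|w|^2$ by an interior integral. Here $\Om$ is a bounded convex domain with $C^\infty$ boundary and outward normal $n$. We write $Y^T$ for the tangential part of a vector $Y$. The second fundamental form $\II(Y,Z)=Y^T\cdot\pa_{Z^T}n$ is non-negative, and $H$ is its trace.

\subsection{Minkowski variations}

\begin{definition}
A \emph{Minkowski field} is a smooth map $X:\pa\Om\to\R^d$ whose derivatives along $\pa\Om$ are tangent to $\pa\Om$. We put $\psi=X\cdot n$. For small $|t|$, $\Om_t$ denotes the domain bounded by $\{y+tX(y):y\in\pa\Om\}$.
\end{definition}

The definition gives $\pa_{Y^T}\psi=\II(X,Y)$. A constant field is a Minkowski field, and it generates translations. By Lemma~\ref{lem:calc}, if $F$ is integrable and smooth near $\pa\Om$, then at $t=0$
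\begin{equation}\label{M}
\frac d{dt}\int_{\Om_t}F=\int_{\pa\Om}\psi F,\qquad
M(F):=\frac{d^2}{dt^2}\int_{\Om_t}F=\int_{\pa\Om}\psi^2(\pa_nF+HF)-F\,\II(X,X).
\end{equation}
Throughout, functions and forms that are smooth up to $\pa\Om$ are extended smoothly across it.

\begin{lemma}\label{lem:vec}
Let $Y$ be a smooth vector field on $\overline\Om$, and let $w$ be a function that is smooth near $\pa\Om$. If $Y\cdot n=\psi w$ on $\pa\Om$, then
\[
\int_\Om\Big[(\dv Y)^2-\sum_{i,l}\pa_iY_l\,\pa_lY_i\Big]=M(w^2)-2\int_{\pa\Om}\psi\,\pa_Yw+\int_{\pa\Om}\II(Y-wX,Y-wX).
\]
\end{lemma}

\begin{proof}
The integrand on the left is the divergence of $Y\dv Y-\pa_YY$. With $a=Y\cdot n$, the normal component of this field is
\[
a\dv_TY-n\cdot\pa_{Y^T}Y=Ha^2+a\dv_TY^T-\pa_{Y^T}a+\II(Y,Y).
\]
After an integration by parts on $\pa\Om$, the left side becomes $\int_{\pa\Om}Ha^2-2\pa_{Y^T}a+\II(Y,Y)$. Since $a=\psi w$,
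\[
\pa_{Y^T}a=w\,\II(X,Y)+\psi\,\pa_Yw-\psi^2w\,\pa_nw.
\]
Substituting this and comparing with \eqref{M} for $F=w^2$, we get the identity.
\end{proof}

\subsection{Differential forms}

Let $\iota_i$ be the interior product with the $i$-th coordinate vector. Then $\dd=\sum_i\dd y_i\wedge\pa_i$, $\delta=-\sum_i\iota_i\pa_i$, and $\dd\delta+\delta\dd=-\Delta$ acts on each coefficient. We put $|\nabla\omega|^2=\sum_i|\pa_i\omega|^2$. Green's formula reads
\begin{equation}\label{green}
\int_\Om\ip{\dd\eta}\omega-\ip\eta{\delta\omega}=\int_{\pa\Om}\ip\eta{\iota_n\omega}.
\end{equation}
If $\omega$ has degree $q$, each coefficient of $\delta\omega$ is a sum of $d-q+1$ terms $\pm\pa_i\omega_I$, and no pair $(i,I)$ occurs in two coefficients. Hence
\begin{equation}\label{kato}
|\delta\omega|^2\le(d-q+1)|\nabla\omega|^2.
\end{equation}

\begin{lemma}\label{lem:form}
Let $\omega$ be a smooth $q$-form on $\overline\Om$, and let $w$ be a $(q-1)$-form that is smooth near $\pa\Om$. If $\iota_n\omega=\psi w$ on $\pa\Om$, then
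\[
M(|w|^2)\le\int_\Om\big(|\delta\omega|^2+|\dd\omega|^2-|\nabla\omega|^2\big)+2\int_{\pa\Om}\psi\ip\omega{\dd w}.
\]
\end{lemma}

\begin{proof}
For each increasing multi-index $J$ of length $q-1$, apply Lemma~\ref{lem:vec} to $w_J$ and the field $Y^J$ with components $(\iota_i\omega)_J$. Drop the last term, which is non-negative by convexity, and sum over $J$. We have
\[
\sum_J(\dv Y^J)^2=|\delta\omega|^2,\qquad\sum_J\pa_{Y^J}w_J=\sum_i\ip{\iota_i\omega}{\pa_iw}=\ip\omega{\dd w}.
\]
The remaining sum is $\sum_{i,l}\ip{\iota_l\pa_i\omega}{\iota_i\pa_l\omega}$. It equals $|\nabla\omega|^2-|\dd\omega|^2$, because $\iota_i(\dd y_l\wedge\theta)+\dd y_l\wedge\iota_i\theta=\delta_{il}\theta$ for every form $\theta$.
\end{proof}

The absolute boundary value problem is regular elliptic, and a convex domain has no cohomology in positive degrees. We use this in the following standard form; see \cite[Chapter 5, Section 9]{Taylor} or \cite{Schwarz}.

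\begin{proposition}\label{prop:bvp}
Let $\ka\ge0$ and $0\le q\le d$, with $(\ka,q)\ne(0,0)$. Let $F$ be a smooth $q$-form on $\overline\Om$. Let $a,b$ be smooth forms along $\pa\Om$, of degrees $q-1$ and $q$, with $\iota_na=0$ and $\iota_nb=0$. Then there is a unique smooth $q$-form $\omega$ on $\overline\Om$ such that
\[
-\Delta\omega+\ka\omega=F\ \text{ in }\Om,\qquad\iota_n\omega=a,\quad\iota_n\dd\omega=b\ \text{ on }\pa\Om.
\]
\end{proposition}

\section{The Brunn--Minkowski inequality}\label{sec:BM}

In this section, we first estimate the second variation of the energy, and then deduce Theorem~\ref{thm:BM}. We abbreviate $Q_\Om$ to $Q$, and write $Q(\cdot,\cdot)$ for the associated bilinear form.

\subsection{The second variation}

We keep the assumptions of Section~\ref{sec:reilly}.

\begin{proposition}\label{prop:key}
Let $\phi$ be a $k$-form that is smooth near $\pa\Om$, with $\iota_n\phi=0$ and $\iota_n\dd\phi=0$ on $\pa\Om$. Then there is a smooth $k$-form $z$ on $\overline\Om$ such that
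\begin{equation}\label{z}
Q(z,\eta)=\int_{\pa\Om}\psi\big(\ip{\dd\phi}{\dd\eta}+\ka\ip\phi\eta\big)\quad\text{for every smooth }\eta,
\end{equation}
and
\begin{equation}\label{key}
M\big(|\dd\phi|^2+\ka|\phi|^2\big)\le\Big(1-\frac1N\Big)Q(z).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bvp}, there is a $(k+1)$-form $\beta$ with
\[
\Delta\beta=\ka\beta\ \text{ in }\Om,\qquad\iota_n\beta=\psi\phi,\quad\iota_n\dd\beta=-\psi\,\dd\phi\ \text{ on }\pa\Om.
\]
Put $z=-\delta\beta$ and $\gamma=-\dd\beta$. Then $\dd\gamma=0$, $\iota_n\gamma=\psi\,\dd\phi$, and the equation for $\beta$ becomes
\begin{equation}\label{dz}
\dd z=\ka\beta-\delta\gamma.
\end{equation}
Therefore, by \eqref{green},
\[
Q(z,\eta)=\int_\Om\ka\big(\ip\beta{\dd\eta}-\ip{\delta\beta}\eta\big)-\ip{\delta\gamma}{\dd\eta}=\int_{\pa\Om}\ka\ip{\iota_n\beta}\eta+\ip{\iota_n\gamma}{\dd\eta}.
\]
This is \eqref{z}.

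We now use Lemma~\ref{lem:form} twice. For $(\omega,w)=(\gamma,\dd\phi)$ the boundary term vanishes, since $\dd\dd\phi=0$. Thus
\[
M(|\dd\phi|^2)\le\int_\Om|\delta\gamma|^2-|\nabla\gamma|^2.
\]
For $(\omega,w)=(\beta,\phi)$ the boundary term is
\[
2\int_{\pa\Om}\ip\beta{\iota_n\gamma}=-2\int_\Om\big(|\gamma|^2+\ip\beta{\delta\gamma}\big),
\]
and so
\[
M(|\phi|^2)\le\int_\Om|z|^2-|\gamma|^2-|\nabla\beta|^2-2\ip\beta{\delta\gamma}.
\]
By \eqref{dz}, $|\delta\gamma|^2-2\ka\ip\beta{\delta\gamma}=|\dd z|^2-\ka^2|\beta|^2$. Adding $\ka$ times the second inequality to the first, we obtain
\begin{equation}\label{slack}
M\big(|\dd\phi|^2+\ka|\phi|^2\big)\le Q(z)-\int_\Om\big(|\nabla\gamma|^2+\ka^2|\beta|^2+\ka|\nabla\beta|^2+\ka|\gamma|^2\big).
\end{equation}

By \eqref{kato}, $|\delta\gamma|^2\le(d-k-1)|\nabla\gamma|^2$ and $|z|^2\le(d-k)|\nabla\beta|^2$. If $\ka=0$, then \eqref{dz} gives $|\dd z|^2\le N|\nabla\gamma|^2$. If $\ka>0$, then \eqref{dz} and the Cauchy--Schwarz inequality give $|\dd z|^2\le N(|\nabla\gamma|^2+\ka^2|\beta|^2)$. In both cases the last integral in \eqref{slack} is at least $Q(z)/N$.
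\end{proof}

For $k=0$, density extends \eqref{z} to every $\eta\in H^1(\Om)$ that is smooth near $\pa\Om$.

\begin{lemma}\label{lem:barrier}
Let $f$ have compact support in $\Om$, and let $\phi,z$ be as in Proposition~\ref{prop:key}. Assume that $\phi$ is smooth on $\overline\Om$, or that $k=0$ and $\phi\in H^1(\Om)$. If $Q(\phi,\eta)=\ip f\eta$ for all $\eta$, then there is a smooth function $\underline E(t)\le E(\Om_t,f)$ such that
\[
\underline E(0)=E(\Om,f)=Q(\phi),\qquad\underline E'(0)=-Q(\phi,z),\qquad\underline E''(0)\ge\Big(1+\frac1N\Big)Q(z).
\]
\end{lemma}

\begin{proof}
Take $\underline E(t)=2\ip f{\phi-tz}-Q_{\Om_t}(\phi-tz)$. By \eqref{M} and \eqref{z}, the derivative of $Q_{\Om_t}(\phi,\eta)$ at $t=0$ is $Q(z,\eta)$. Hence
\[
\underline E'(0)=-2Q(\phi,z)-Q(z,\phi)+2Q(\phi,z),\qquad
\underline E''(0)=-M\big(|\dd\phi|^2+\ka|\phi|^2\big)+4Q(z)-2Q(z).
\]
Now apply \eqref{key}.
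\end{proof}

\subsection{Proof of Theorem~\ref{thm:BM}}

By Lemma~\ref{lem:approx}(a), we may assume that $f$ is smooth with compact support in $\Om_0\cap\Om_1$, and that both domains are smooth with positive curvature. Let $p_0,p_1$ be their support functions, and put $\Om(s)=(1-s)\Om_0+s\Om_1$.

Fix $s\in(0,1)$ and let $\Om=\Om(s)$. The boundary point of $\Om(s+t)$ with normal $\nu$ is $\nabla p_0(\nu)+(s+t)\nabla(p_1-p_0)(\nu)$. Since $D^2p_i(\nu)\nu=0$, the map $X=\nabla(p_1-p_0)\circ n$ is a Minkowski field on $\pa\Om$, and $\Om_t=\Om(s+t)$.

We next find the form $\phi$ required by Lemma~\ref{lem:barrier}. For $k=0$ it is the solution of the Neumann problem; if $\ka=0$ and $\int f\neq0$, then $C\equiv0$ and there is nothing to prove. For $k\ge1$, let $\phi_0$ solve $-\Delta\phi_0+\ka\phi_0=f$ with $\iota_n\phi_0=0$ and $\iota_n\dd\phi_0=0$.
\begin{itemize}
\item If $\ka>0$, take $\phi=\phi_0+\ka^{-1}\dd\delta\phi_0$. Then $\delta\dd\phi+\ka\phi=f$ and $\iota_n\dd\phi=0$, so $Q(\phi,\cdot)=\ip f\cdot$. Testing with exact forms and using \eqref{green} gives $\iota_n\phi=0$.
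\item If $\ka=0$ and $\delta f\ne0$, then exact test forms show that $C\equiv0$.
\item If $\ka=0$ and $\delta f=0$, pair the equation for $\phi_0$ with $\dd\delta\phi_0$. This gives $\dd\delta\phi_0=0$, and we take $\phi=\phi_0$.
\end{itemize}

Lemma~\ref{lem:barrier} and the inequality $Q(\phi,z)^2\le Q(\phi)Q(z)$ yield
\[
\underline E(0)\,\underline E''(0)\ge\Big(1+\frac1N\Big)\underline E'(0)^2,\qquad\text{that is,}\qquad\big(\underline E^{-1/N}\big)''(0)\le0.
\]
So, at every $s$, the function $C(\Om(s),f)^{1/N}$ is touched from above by a smooth function whose second derivative there is non-positive. It is concave by Lemma~\ref{lem:cont}.

It remains to show optimality for $k=0$. Let $\varrho$ be a smooth function of integral one, supported near the origin.

Let $\ka>0$, and let $\omega\subset\R^d$ be a ball containing the support of $\varrho$. After scaling, the expansion in Neumann eigenfunctions of $\omega$ gives
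\[
C\big(\varepsilon\omega,\varepsilon^{-d}\varrho(\cdot/\varepsilon)\big)\sim\ka\varepsilon^d|\omega|\qquad\text{as }\varepsilon\to0.
\]

Let $\ka=0$, and let $\omega\subset\R^{d-1}$ be a ball. Take $\Om=\omega\times(-L-1,L+1)$ and $f=\varrho(\cdot-Le_d)-\varrho(\cdot+Le_d)$. The test function $y_d/|\omega|$ gives $E\ge2L/|\omega|-O(1)$. Conversely, $\ip f\eta$ differs by $O(\|\nabla\eta\|_2)$ from the difference of the means of $\eta$ over the sections $y_d=\pm L$. That difference is at most $(2L/|\omega|)^{1/2}\|\nabla\eta\|_2$. Hence $C\sim|\omega|/(2L)$ as $L\to\infty$.

In both cases $|\omega|$ is a constant times the $N$-th power of the radius. Concentric balls therefore exclude every exponent larger than $1/N$. \qed

\section{The shape variation results}\label{sec:shape}

In this section, we apply the case $k=0$ to a moving hole. Translating the hole by $x$ amounts to translating $\Om$ by $-x$. With $x_t=(1-t)x_0+tx_1$, convexity gives
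\[
\Om-x_t=(1-t)(\Om-x_0)+t(\Om-x_1).
\]
So Theorem~\ref{thm:BM} shows that $x\mapsto C(\Om-x,f)^{1/N}$ is concave on $\A$, for every $f$ supported in $K$.

\subsection{The determinant}

Let $\Gamma_\ka(|y|)$ be the standard fundamental solution of $-\Delta+\ka$. Write the Neumann Green function of $\Om$ as
\[
G_\ka(y,y')=\Gamma_\ka(|y-y'|)+R_\ka(y,y'),
\]
where $G_0$ has mean zero in each variable. Since $(\Delta_y+\Delta_{y'}-2\ka)R_\ka$ is constant, $R_\ka$ is real-analytic on $\Om\times\Om$.

\begin{lemma}\label{lem:sep}
Let $\ka\ge0$ and let $x_0\ne x_1$ be in $\A$. There is $f\in C_c^\infty(\operatorname{int}K)$ with $\int f=0$ and $E(\Om-x_0,f)\ne E(\Om-x_1,f)$.
\end{lemma}

\begin{proof}
Suppose not, and let $R^i$ be the regular part of the Green function of $\Om^i=\Om-x_i$. By polarization, $\nabla_y\nabla_{y'}(R^0-R^1)=0$ for $y,y'\in\operatorname{int}K$. By analyticity, the same holds for $y,y'\in\Om^0\cap\Om^1$.

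The set $\Om^1$ is connected, meets $\Om^0$ and is not contained in it. So it contains a point $p\in\pa\Om^0$. Choose coordinates with $p=0$ and $\Om^0\subset\Pi=\{y_d>0\}$, and let a bar denote reflection in $\pa\Pi$. For $f\in C_c^\infty(\Om^0)$ with $\int f=0$, the test function $\phi=\Gamma_\ka*(f+\bar f)$ gives
\[
E(\Om^0,f)\ge2\ip f\phi-Q_\Pi(\phi)=\ip f\phi.
\]
In other words, the smooth kernel $R^0(y,y')-\Gamma_\ka(|y-\bar y'|)$ is positive semidefinite on such $f$. Letting $f$ tend to the $y_d$-derivative of a Dirac mass, we get
\[
\pa_{y_d}\pa_{y_d'}R^0(y,y)\ge\Gamma_\ka''(2y_d).
\]
The right side tends to $+\infty$ as $y\to p$. This is a contradiction, because $R^1$ is smooth near $(p,p)$.
\end{proof}

Let $f_1,f_2,\dots\in C_c^\infty(\operatorname{int}K)$ be linearly independent, with span dense in $L^2(K)$. For $\ka>0$, let $\mathsf E_\ell(x)$ be the matrix of the quadratic form $E(\Om-x,\cdot)$ in the basis $f_1,\dots,f_\ell$.

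\begin{lemma}\label{lem:det}
Problem \eqref{defD} has a unique solution. It is continuous on $[0,\infty)$ and is $O(\ka^{-j})$ at infinity for every $j$. For $\ka>0$,
\[
\D_\ka(x)=\lim_{\ell\to\infty}L_\ell(\ka),\qquad\text{where }L_\ell(\ka)=\log\det\mathsf E_\ell(x)-\log\det\mathsf E_\ell(x_*).
\]
\end{lemma}

\begin{proof}
Two solutions differ by a polynomial that vanishes at infinity, so the solution is unique.

\emph{Step 1: the derivatives of $L_\ell$.} Let $\tau_j^{(\ell)}(x)$ be the eigenvalues of the Dirichlet integral on the space of $v\in H^1(\Om-x)$ orthogonal to $f_1,\dots,f_\ell$. These spaces decrease to $\{v:v=0\text{ on }K\}$. By compactness, $\tau_j^{(\ell)}(x)$ increases to $\tau_j(x)$, and it is bounded below by the $j$-th Neumann eigenvalue of $\Om$.

If $G$ is the Neumann resolvent of $\Om-x$, the resolvent of the constrained problem is
\[
G^{(\ell)}=G-\sum_{i,l}(\mathsf E_\ell^{-1})_{il}\,Gf_i\otimes Gf_l.
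\]
Since $\pa_\ka G=-G^2$, we have $\operatorname{tr}(G^{(\ell)}-G)=\pa_\ka\log\det\mathsf E_\ell(x)$. Differentiate $m-1$ more times and subtract the same identity at $x_*$. The Neumann terms cancel, and $\pa_\ka^mL_\ell$ equals the right side of \eqref{defD} with $\tau_j^{(\ell)}$ in place of $\tau_j$. By Weyl's bound and dominated convergence, it converges to the right side of \eqref{defD}, locally uniformly in $\ka>0$.

\emph{Step 2: a bound independent of $\ell$.} Let $\mathsf F_\ell$ be the matrix of $E(\R^d,\cdot)$, so that $\mathsf F_\ell\le\mathsf E_\ell(x)$. Choose a basis $g_1,\dots,g_\ell$ of the same span that is orthonormal for $E(\R^d,\cdot)$. Then
\[
0\le\log\frac{\det\mathsf E_\ell(x)}{\det\mathsf F_\ell}\le\sum_i\iint R_\ka(x+y,x+y')g_i(y)g_i(y')\,dy\,dy'.
\]
Let $\chi\in C_c^\infty(\Om-x)$ equal one on $K$. Bessel's inequality gives
\[
\sum_i|\ip{g_i}{e^{\mathrm i\xi\cdot y}}|^2\le Q_{\R^d}(\chi e^{\mathrm i\xi\cdot y})\le c(1+\ka+|\xi|^2).
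\]
Expand $\chi(y)\chi(y')R_\ka(x+y,x+y')$ in a Fourier series on a large cube. It follows that the sum above is at most $c(1+\ka)$ times a fixed $C^q$ norm of this function.

For $\ka\ge1$, $R_\ka$ is the kernel of an operator of norm at most $2$ on $L^2(\Om)$, and $(\Delta_y+\Delta_{y'})R_\ka=2\ka R_\ka$. Interior estimates bound each derivative of $R_\ka$ on compact sets by a power of $\ka$. Each use of Caccioppoli's inequality for this equation gains a factor $\ka^{-1/2}$. Hence $|L_\ell(\ka)|\le c_j\ka^{-j}$ for $\ka\ge1$ and all $j$, uniformly in $\ell$.

\emph{Step 3: the limit.} The functions $L_\ell$ are bounded on $[1,2]$, and their $m$-th derivatives converge. So they form a precompact family in $C^m_{\rm loc}(0,\infty)$. Every limit solves \eqref{defD} and has the stated decay, so the whole sequence converges. The right side of \eqref{defD} is continuous at $\ka=0$, because $\tau_1>0$. Thus the solution is continuous there too.
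\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\ka>0$ and $x_0\ne x_1$. Change the basis so that $\mathsf E_\ell(x_0)$ is the identity and $\mathsf E_\ell(x_1)$ is diagonal, with entries $\lambda_i$. This adds a constant to $\log\det\mathsf E_\ell$. Hadamard's inequality, and Theorem~\ref{thm:BM} for each basis vector, give
\[
\det\mathsf E_\ell(x_t)\le\prod_i\mathsf E_\ell(x_t)_{ii}\le\prod_i\big(1-t+t\lambda_i^{-1/d}\big)^{-d}\le\prod_i\lambda_i^t.
\]
By Lemma~\ref{lem:det}, $\D_\ka$ is convex.

For $t=\frac12$, the $i$-th factor of the middle product equals $\lambda_i^{1/2}\cosh\big(\frac1{2d}\log\lambda_i\big)^{-d}$. The ratio $\lambda=E(\Om-x_1,f_1)/E(\Om-x_0,f_1)$ lies between the smallest and the largest $\lambda_i$. Letting $\ell\to\infty$, we get
\begin{equation}\label{gain}
\D_\ka(x_{1/2})\le\frac{\D_\ka(x_0)+\D_\ka(x_1)}2-d\log\cosh\frac{\log\lambda}{2d}.
\end{equation}
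We may take for $f_1$ the function of Lemma~\ref{lem:sep}. Then $\lambda\ne1$, and $\D_\ka$ is strictly convex.

For $\ka=0$, take for $f_1$ the function that Lemma~\ref{lem:sep} provides at $\ka=0$. Its energy is continuous as $\ka\downarrow0$, because it has mean zero. Convexity and \eqref{gain} therefore pass to the limit. Finally, the Casimir integral converges by Lemma~\ref{lem:det}, and its integrand is strictly convex in $x$.
\end{proof}

\subsection{The torsional rigidity}

The source term of the torsion problem does not move with the hole, so Theorem~\ref{thm:BM} does not apply directly. We use Proposition~\ref{prop:key} with $\ka=0$ instead.

\begin{lemma}\label{lem:tor}
Let $\pa\Om$ be smooth and let $e$ be a unit vector. Let $v\in H^1(\Om)$ be smooth near $\pa\Om$, with $\pa_nv=0$. Then there is a harmonic function $h\in C^\infty(\overline\Om)$ such that, for every $\eta\in H^1(\Om)$ that is smooth near $\pa\Om$,
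\[
\frac{d^2}{dt^2}\Big|_{t=0}\int_{\Om+te}2(v+t\eta)-|\nabla(v+t\eta)|^2\ \ge\ \frac{d+1}d\max\big\{|\Om|,\|\nabla h\|_2^2\big\}-2\|\nabla(h-\eta)\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $z$ be given by Proposition~\ref{prop:key} for $\phi=v$ and $X=e$. It is harmonic by \eqref{z}. Put
\[
h(y)=e\cdot y-z(y),\qquad a=\|\nabla h\|_2^2,\qquad b=\int_\Om\pa_eh.
\]
The second derivative in question equals
\[
2M(v)-M(|\nabla v|^2)+4\int_{\pa\Om}\psi(\eta-\nabla v\cdot\nabla\eta)-2\|\nabla\eta\|_2^2 .
\]
By \eqref{z} and the divergence theorem, the last two terms add up to
\[
4\int_\Om\nabla h\cdot\nabla\eta-2\|\nabla\eta\|_2^2=2a-2\|\nabla(h-\eta)\|_2^2.
\]
Differentiating $\int_{\pa\Om}\psi\,v(\cdot+te)$ and testing \eqref{z} with $e\cdot y$, we find
\[
M(v)=\int_{\pa\Om}\psi\,\pa_ev=\int_\Om\pa_ez=|\Om|-b.
\]
By \eqref{key}, $M(|\nabla v|^2)\le\frac{d-2}{d-1}(|\Om|-2b+a)$. So the second derivative is at least
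\[
\frac{d(a+|\Om|)-2b}{d-1}-2\|\nabla(h-\eta)\|_2^2 .
\]
Since $b^2\le a|\Om|$, we have both $2b\le da+|\Om|/d$ and $2b\le a/d+d|\Om|$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
First let $\pa\Om$ be smooth. Fix $x$ and a unit vector $e$, and translate so that $x=0$. Let $v$ be the maximizer for $T_\al(0)$, extended to a function in $H^1(\Om)$, by zero if $\al=\infty$. Let $h$ be given by Lemma~\ref{lem:tor}, and put $a=\|\nabla h\|_2^2$.

The function $v+t\eta$ is a test function on $(\Om+te)\setminus K$, provided that $\eta=0$ on $K$ when $\al=\infty$. It gives a smooth function $\underline T(t)\le T_\al(-te)$, with equality at $t=0$. By Lemma~\ref{lem:tor},
\[
\underline T''(0)\ge\frac{d+1}d\max\{|\Om|,a\}-2\mathcal R(\eta),\qquad
\mathcal R(\eta)=\int_\Om|\nabla(h-\eta)|^2-\int_K|\nabla\eta|^2+\al\int_{\pa K}\eta^2 .
\]
In each case we shall find $\eta$ with $\mathcal R(\eta)\le\rho a$, where $\rho<\frac{d+1}{2d}$ does not depend on $x$, $e$ or $\Om$. Then
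\begin{equation}\label{unif}
\underline T''(0)\ge\Big(\frac{d+1}d-2\rho\Big)|\Om|>0.
\end{equation}

(i) Put $\theta=\max\{1,\al/\sigma_1(K)\}$. Let $\eta=(h-c)/\theta$, where $c$ is the mean of $h$ over $\pa K$. By the definition of $\sigma_1(K)$, we have $\al\int_{\pa K}\eta^2\le\theta\int_K|\nabla\eta|^2$. Therefore
\[
\mathcal R(\eta)\le\Big(1-\frac1\theta\Big)^2a+\frac{\theta-1}{\theta^2}\,a=\Big(1-\frac1\theta\Big)a.
\]
The number $\rho=1-1/\theta$ is less than $\frac{d+1}{2d}$, since $\theta<\frac{2d}{d-1}$.

(ii) Fix $R>c_dr$, and suppose that $\dist(x,\pa\Om)>R$. Put
\[
s=\frac rR,\qquad\rho=\frac{ds^d}{1+(d-1)s^d}.
\]
The condition $R>c_dr$ is equivalent to $\rho<\frac{d+1}{2d}$. Let $g\in H^1_0(B_R)$ equal $h-h(0)$ on $B_r$ and be harmonic in $B_R\setminus\overline{B_r}$. Extend it by zero.

Expand in spherical harmonics. For degree $l\ge1$, put $\nu=2l+d-2$. The component $|y|^lY_l$ of $h$, with $Y_l$ normalized on the sphere, has Dirichlet integral $lR^\nu$ on $B_R$. The corresponding component of $g$ has Dirichlet integral $\nu r^\nu/(1-s^\nu)$. The ratio $\frac\nu l\frac{s^\nu}{1-s^\nu}$ is largest for $l=1$. Hence
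\[
\|\nabla g\|_2^2\le\frac{ds^d}{1-s^d}\,a=\frac\rho{1-\rho}\,a.
\]
The function $\eta=(1-\rho)(h-h(0)-g)$ vanishes on $B_r$, and so on $K$. Since $h$ is harmonic, $\int\nabla h\cdot\nabla g=0$. Thus
\[
\mathcal R(\eta)=\rho^2a+(1-\rho)^2\|\nabla g\|_2^2\le\rho a.
\]

By \eqref{unif} and Lemma~\ref{lem:cont}, the function
\[
T_\al(x)-\frac12\Big(\frac{d+1}d-2\rho\Big)|\Om|\,|x|^2
\]
is convex. This holds on $\A$ in case (i), and on $\{x\in\Om:\dist(x,\pa\Om)>R\}$ in case (ii). By Lemma~\ref{lem:approx}(b), it remains true for every bounded convex $\Om$. In case (ii), we finish by letting $R\downarrow c_dr$. The bound $c_d<1.36$ is checked directly for $d\le5$, and follows from $c_d<d^{1/d}$ for $d\ge6$.
\end{proof}

\subsection{The first eigenvalue}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
A constant test function shows that $\tau_1^\al<0$. Put $\ka=-\min\{\tau_1^\al(x_0),\tau_1^\al(x_1)\}>0$, and define the non-negative quadratic form
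\[
B(\eta)=\int_K\big(|\nabla\eta|^2+\ka\eta^2\big)+|\al|\int_{\pa K}\eta^2 .
\]
Then $\tau_1^\al(x)\ge-\ka$ if and only if $Q_{\Om-x}\ge B$. This holds at $x_0$ and at $x_1$.

Let $\eta$ be smooth with $B(\eta)=1$. The distribution $f=B(\eta,\cdot)$ is supported in $K$. If $\ip f\zeta=1$, then $B(\zeta)\ge1$ by the Cauchy--Schwarz inequality. So $C(\Om-x_i,f)\ge1$ for $i=0,1$. Theorem~\ref{thm:BM} now gives
\[
Q_{\Om-x_t}(\eta)\ge C(\Om-x_t,f)\ge1=B(\eta).
\]
Hence $\tau_1^\al(x_t)\ge-\ka$.

Now let $\pa\Om$ be smooth, and suppose that $\tau_1^\al(x_t)=-\ka$ for some $t\in(0,1)$. Translate so that $x_t=0$, and put $e=x_0-x_1$. Let $u$ be a positive first eigenfunction, extended to $H^1(\Om)$ and normalized by $B(u)=1$. It minimizes $Q-B$, so $Q(u,\cdot)=B(u,\cdot)=:f$ and $E(\Om,f)=1$.

For small $|s|$ we have shown that $Q_{\Om+se}\ge B$, and so $E(\Om+se,f)\le1$. The function $\underline E$ of Lemma~\ref{lem:barrier}, for $X=e$, therefore has a local maximum at zero. This forces $z=0$. By \eqref{z},
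\[
\int_{\pa\Om}\psi\,(\nabla u\cdot\nabla\eta+\ka u\eta)=0\quad\text{for all smooth }\eta,\qquad\text{where }\psi=e\cdot n.
\]
Since $\nabla u$ is tangential, only the boundary values of $\eta$ matter. Take $\eta=u\,\chi(\psi/\varepsilon)$, where $\chi$ is smooth, equals $0$ on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. The term containing $\chi'$ has a bounded integrand that vanishes outside $\{0<\psi<\varepsilon\}$. Letting $\varepsilon\to0$, we obtain
\[
\int_{\{\psi>0\}}\psi\,(|\nabla u|^2+\ka u^2)=0.
\]
This is impossible, because $u>0$ on $\pa\Om$ by Hopf's lemma.
\end{proof}

\section{Remarks on other boundary value problems}\label{sec:remarks}

The other degrees in Theorem~\ref{thm:BM} correspond to other classical problems. For $d=3$ and $k=1$ we have $Q_\Om(\eta)=\int_\Om|\operatorname{curl}\eta|^2+\ka|\eta|^2$. At $\ka=0$, $E$ is the inductance of a closed current $f$ in a cavity with infinitely permeable walls, and $N=1$. So the reciprocal of the inductance is concave under Minkowski combinations of convex cavities.

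For $k=d-1$ and $\ka>0$, forms can be identified with vector fields. If $F$ is a smooth field with compact support in $\Om$, then
\[
\ka E(\Om,F)=\|F\|_2^2-\ip{\dv F}{G^D_\ka\dv F},
\]
where $G_\ka^D$ is the Dirichlet resolvent. Thus the Neumann and the Dirichlet problems are the two ends of one family of inequalities.

\medskip
\noindent\textbf{Open problems.}
\begin{enumerate}[\rm(1)]
\item If $K$ is convex and of arbitrary size, is the first Zaremba eigenvalue $\tau_1$ quasi-concave on $\A$? Our argument meets two obstructions. For $\ka=-\tau_1<0$, the last integral in \eqref{slack} has no evident sign. Also, the test function $z$ does not vanish on the hole.
\item Can the restriction $\dist(x,\pa\Om)>c_dr$ in Theorem~\ref{thm:tor} be removed when $K$ is convex?
\item The questions in \cite[Section 6]{AKK} concern a Neumann hole in a Dirichlet ball. There the Neumann boundary is concave, so Lemma~\ref{lem:form} does not apply, and we leave these questions open.
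\end{enumerate}

\appendix
\section{Shape calculus and approximation}\label{app}

In this appendix, we prove the three auxiliary lemmas used above.

\begin{lemma}\label{lem:calc}
The formulas \eqref{M} hold for every Minkowski field.
\end{lemma}

\begin{proof}
The derivatives of $X$ are tangential. So the normal to $\pa\Om_t$ at $y+tX(y)$ is $n(y)$, and the normal velocity there is $\psi(y)$. Hence
\[
\frac d{dt}\int_{\Om_t}F=\int_{\pa\Om}\psi(y)\,F(y+tX(y))\det(I+t\,D_TX)\,dS.
\]
At $t=0$, the derivative of the determinant is $H\psi+\dv_TX^T$. Therefore
\[
M(F)=\int_{\pa\Om}\psi^2(\pa_nF+HF)+\psi\dv_T(FX^T).
\]
Integrate by parts and use $\pa_{X^T}\psi=\II(X,X)$.
\end{proof}

\begin{lemma}\label{lem:cont}
\begin{enumerate}[\rm(a)]
\item Let $g$ be continuous on an interval. Suppose that, at each interior point, $g$ is touched from above by a $C^2$ function whose second derivative at that point is non-positive. Then $g$ is concave.
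\item Along a smooth family of smooth domains containing the support of $f$, or the hole, the quantities $C(\cdot,f)$ and $T_\al$ are continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\varepsilon>0$ and any affine function $A$, the function $g(t)-A(t)-\varepsilon t^2$ has no interior local minimum. So $g(t)-\varepsilon t^2$ lies above its chords. Let $\varepsilon\to0$.

(b) Nearby domains of the family are related by diffeomorphisms that are $C^1$-close to the identity and equal to it near the given compact set. Pull-back by such a map commutes with $\dd$ and preserves $\ip f\eta$. It changes each quadratic integral by a factor $1+o(1)$, and changes $\int v$ by $o(1)\|v\|_2$.
\end{proof}

Every convex body is a Hausdorff limit of smooth convex bodies of positive curvature \cite[Section 3.4]{Schneider}. By adding small balls, we may assume that these contain a neighbourhood of the body.

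\begin{lemma}\label{lem:approx}
Let $\Om^j\supset\Om+B_{\varepsilon_j}$ be bounded convex domains that converge to $\Om$ in the Hausdorff distance, with $\varepsilon_j>0$.
\begin{enumerate}[\rm(a)]
\item If $\varrho_j\ge0$ is an even mollifier supported in $B_{\varepsilon_j/2}$, then $E(\Om^j,f*\varrho_j)\to E(\Om,f)$.
\item For each $x\in\A$, the torsional rigidity $T^j$ of $\Om^j\setminus(K+x)$ converges to $T_\al(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, a fixed test function shows that the lower limit is at least the claimed limit.

(a) We have $\ip{f*\varrho_j}\eta=\ip f{\eta*\varrho_j}$. Jensen's inequality gives $Q_\Om(\eta*\varrho_j)\le Q_{\Om^j}(\eta)$. Hence $E(\Om^j,f*\varrho_j)\le E(\Om,f)$.

(b) Let $v_j$ be the maximizer for $T^j$, extended into the hole by a fixed extension operator. Its quadratic energy equals $T^j=\int v_j$, where the integral is taken outside the hole. This energy controls $\|v_j\|^2_{H^1(\Om)}$. By the Poincar\'e inequality on convex domains, whose constant is bounded in terms of the diameter, it also controls $\|v_j\|^2_{L^2(\Om^j)}$. So these norms are bounded. Restricting $v_j$ to $D_x$, we get
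\[
T^j\le T_\al(x)+2\int_{\Om^j\setminus\Om}v_j=T_\al(x)+o(1).\qedhere
\]
\end{proof}

In the proof of Theorem~\ref{thm:BM}, part (a) is applied to $\Om_0$, to $\Om_1$ and to their Minkowski combination, with the same $\varepsilon_j$.

\end{document}
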